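\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Lcal}{\mathcal{L}}
\newcommand{\Efrak}{\mathfrak{E}}
\newcommand{\hx}[1]{\mathtt{#1}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Circ}{circ}

\begin{document}

\title{Direct Constructions of Circulant MDS Matrices via Elliptic Function Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Circulant MDS matrices are a standard diffusion layer in block ciphers and hash functions. They are usually found by computer search. The classical algebraic construction, from Cauchy matrices, gives order $k$ over $\F_q$ only if $k$ divides $q\pm1$ or equals the characteristic. In particular, it misses the orders $4,8,16,\dots$ in characteristic two. In this paper, we give a direct construction for every order.
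We first develop a general framework in which the first row consists of the partial products of a chord function along a translation orbit on an elliptic curve. Each minor then vanishes exactly when one relation holds in the group of the curve, and a choice of cosets excludes all these relations at once. Next, we show that a circulant MDS matrix of order $2^j$ exists over $\F_{2^m}$ whenever $m\ge j+2$, while $m\geq j+1$ is necessary. This gives the orders $16$, $32$ and $64$ over $\F_{256}$. We then show that order $k$ is attained over every field with $q\ge(k+1)^2$, and over some prime field with $q=O(k^{10/9+\varepsilon})$. To our knowledge, the only previous bound valid for all orders and all fields was exponential in $k$. Finally, for odd $k$ and $q\ge4k^2$, we obtain circulant MDS matrices that are also orthogonal.
\end{abstract}

\section{Introduction}\label{sec:1}

A $k\times k$ matrix $A$ over the finite field $\F_q$ is called \emph{MDS} if all its square submatrices are nonsingular. Equivalently, $(I_k\mid A)$ generates a $[2k,k,k+1]_q$ code. The \emph{circulant matrix} of \emph{order} $k$ with first row $(a_0,\dots,a_{k-1})$ is
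$$\Circ(a_0,\dots,a_{k-1}):=(a_{j-i})_{i,j\in\Z/k\Z}.$$
An MDS matrix gives optimal diffusion. A circulant matrix is stored as one row and is applied by one cyclic convolution. For these reasons, matrices with both properties are used in AES \cite{AES} (order $4$ over $\F_{256}$) and in Whirlpool \cite{Whirlpool} (order $8$ over $\F_{256}$). In coding theory they correspond to double-circulant MDS codes. Throughout the paper, $k\geq2$ and $p$ is the characteristic of $\F_q$.

\subsection{Some Known Results on Circulant MDS Matrices}

In an MDS matrix, the $k$ ratios between the entries of the first two rows are nonzero and pairwise distinct. Hence
\begin{equation}\label{eq:lower}
q\ge k+1.
\end{equation}
Cauchy matrices show that $q\geq 2k$ suffices if no symmetry is required. For circulant matrices much less is known. The existing methods fall into two categories.

\begin{itemize}
\item The first category is algebraic. Roth and Lempel \cite{RL} used Cauchy matrices to study double-circulant MDS codes. For instance, suppose that $\zeta\in\F_q^*$ has order $k$ and $u\in\F_q^*\setminus\langle\zeta\rangle$. Then the matrix
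\begin{equation}\label{eq:cauchy}
\left(\frac1{1-u\zeta^{j-i}}\right)_{i,j}=\left(\frac{\zeta^i}{\zeta^i-u\zeta^j}\right)_{i,j}
\end{equation}
is circulant and MDS. The codes obtained from Cauchy matrices are generalized Reed--Solomon codes, whose automorphisms come from $\mathrm{PGL}_2(\F_q)$ \cite{Dur}. The method therefore needs an element of order $k$ in this group, which forces $k\mid(q-1)$, $k\mid(q+1)$ or $k=p$. In characteristic two it gives no even order other than $2$. Augot, Fouque and Karpman \cite{AFK} used automorphisms of curves of higher genus to obtain larger diffusion matrices with circulant blocks, but gave up the MDS property.

\item The second category consists of search and counting; see \cite{GR,LS}. A matrix of order $k$ has $\binom{2k}{k}-1$ minors. Avoiding their zeros by a union bound requires $q$ to be exponential in $k$, and searching is practical only for small $k$. Over $\F_{256}$, the largest power-of-two order that we have seen in the literature is $8$.
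\end{itemize}

The survey \cite{GPRS} notes the lack of a direct construction of circulant MDS matrices of arbitrary order. Table~\ref{tab:1} compares the known methods with our results.

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.35}
\caption{Circulant MDS Matrices of Order $k$ over $\F_q$}\label{tab:1}
\begin{tabular}{|c|c|c|c|}\hline
No. & \textbf{Order $k$} & \textbf{Field} & \textbf{Method or reference}\\\hline
1 & only if $k\mid(q\pm1)$ or $k=p$ & $q\geq 2k-1$ & Cauchy matrices \cite{RL,Dur}\\\hline
2 & $k\le8$ & $q=256$ & search \cite{AES,Whirlpool,LS}\\\hline
3 & any & $q$ exponential in $k$ & union bound\\\hline
4 & $k=2^j$ & every even $q\ge4k$ & Theorem~\ref{thm:char}(i)\\\hline
5 & $k=p^j$ & every $q=p^m\ge p^2k$ & Theorem~\ref{thm:char}(i)\\\hline
6 & any & every even $q\ge\max\{64,k^2/4\}$ & Theorem~\ref{thm:char}(iii)\\\hline
7 & any & every $q\ge(k+1)^2$ & Theorem~\ref{thm:all}\\\hline
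8 & any & some prime $q=O_\varepsilon(k^{10/9+\varepsilon})$ & Theorem~\ref{thm:prime}\\\hline
9 & odd, with $AA^{\top}=I_k$ & every $q\ge4k^2$; every even $q\ge k^2$ & Theorem~\ref{thm:orth}\\\hline
\end{tabular}
\end{table}

\subsection{Our Motivations and Contributions}

Rows 1--3 of Table~\ref{tab:1} leave two questions open. Can circulant MDS matrices of every order be written down over fields of polynomial size? Can the orders $2^j$ be reached over binary fields of size comparable to $2^j$? We answer both affirmatively.

Our starting point is the work of Gao, Shi and Fang \cite{GSF} on optimal $(r,\delta)$-locally repairable codes, which builds on \cite{LMX,MX}. They evaluate functions on orbits of an automorphism group of an elliptic function field. They express the vanishing of a minor as a relation in the group of the curve, and then choose the orbits so that no such relation holds. In their setting the orbits are repair groups. We let one orbit index the rows of a matrix and another index its columns, so that the group action produces the circulant structure. The gain over the projective line is that elliptic curves over a fixed field have points of many different orders, including large powers of the characteristic.

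Several other ingredients are classical. The subset-sum criterion for elliptic MDS codes appears in \cite{Cheng}, and cosets are used to meet it in \cite{Chen}. Automorphisms of curves are known to induce automorphisms of codes \cite{StiAut}. Over the complex numbers, our minor criterion corresponds to the elliptic Cauchy determinant of Frobenius \cite{Frob}. The chord function is the one in Miller's algorithm \cite{Miller}, and the homomorphism in Lemma~\ref{lem:norm} is a form of the Tate pairing \cite{FR}.

Our contributions consist of three parts.
\begin{itemize}
\item We give a formula for a circulant matrix in terms of three rational points of an elliptic curve, and we determine exactly which of its minors vanish (Proposition~\ref{prop:frame}). This reduces the construction to a divisibility condition on the number of rational points (Proposition~\ref{prop:div}).
\item We obtain Rows 4--8 of Table~\ref{tab:1}. For $k=2^j$, the smallest binary field that admits a circulant MDS matrix of order $k$ has size $2k$ or $4k$. Over $\F_{256}$ we reach every order up to $36$, as well as the order $64$. A matrix of order $16$ is listed in Example~\ref{ex:16}.
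\item We construct orthogonal circulant MDS matrices of every odd order (Row 9). For odd $q\geq4k^2$ this determines all orders $k$ for which such matrices exist.
\end{itemize}

\subsection{Organization of This Paper}
Section~\ref{sec:2} collects the facts that we use. Section~\ref{sec:3} presents the general framework and two families of constructions. Section~\ref{sec:4} treats orthogonal matrices. Section~\ref{sec:5} lists what remains open.

\section{Preliminaries}\label{sec:2}

We refer to \cite{Sil,Sti} for background.

\subsection{Elliptic Function Fields and the Group Law}

Let $\Efrak$ be an elliptic curve over $\F_q$ in Weierstrass form, with point at infinity $O$ and function field $E=\F_q(x,y)$. Let $G=\Efrak(\F_q)$. We write $\oplus$ and $\ominus$ for addition and subtraction in $G$, and $[n]P$ for the $n$-th multiple of $P$. The rational place of a point $P\in G$ is denoted by $(P)$. For a divisor $D$, put
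$$\Lcal(D):=\{f\in E^*:\dv(f)+D\ge0\}\cup\{0\}.$$

\begin{lemma}[{\cite[Chapter III]{Sil}, \cite[Chapters 1 and 4]{Sti}}]\label{lem:basic}
The following statements hold.
\begin{itemize}
\item[(i)] If $\deg D\ge1$, then $\dim_{\F_q}\Lcal(D)=\deg D$. If $\deg D=0$, then $\Lcal(D)\ne\{0\}$ if and only if $D$ is principal.
\item[(ii)] A divisor $\sum_{P\in G}n_P(P)$ of degree zero is principal if and only if $\bigoplus_P[n_P]P=O$.
\item[(iii)] There is a differential $\omega$ of $E$ that has no zeros or poles and is invariant under translations.
\item[(iv)] If all poles of a differential are rational places, then its residues at these places sum to zero.
\end{itemize}
\end{lemma}

Let $T\in G$ have order $k$. Translation by $T$ defines an automorphism $\sigma$ of $E/\F_q$ of order $k$ by $(\sigma f)(P)=f(P\ominus T)$. The divisor of $\sigma f$ is obtained by adding $T$ to every point of $\dv(f)$. The norm from $E$ to the fixed field of $\sigma$ is
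$$\Nm(f):=\prod_{l=0}^{k-1}\sigma^lf.$$
It is multiplicative, and it satisfies $\Nm(\sigma f)=\Nm(f)$ and $\Nm(c)=c^k$ for $c\in\F_q$.

\subsection{Elliptic Curves with Cyclic Groups of Rational Points}

We call an integer $N$ \emph{admissible} for $q$ if
$$(\sqrt q-1)^2\le N\le(\sqrt q+1)^2\qquad\text{and}\qquad N\not\equiv1\pmod p.$$
The first condition defines the \emph{Hasse interval}, which has length $4\sqrt q$. The second says that the trace $q+1-N$ is prime to $p$. The next lemma is part of the classification of Waterhouse and R\"uck.

\begin{lemma}[{\cite[Theorem 4.1]{Wat}, \cite[Theorem 3]{Ruck}}]\label{lem:cyclic}
If $N$ is admissible for $q$, then there is an elliptic curve over $\F_q$ whose group of rational points is cyclic of order $N$.
\end{lemma}

\begin{lemma}\label{lem:multiple}
A positive integer $n$ has an admissible multiple if $n\le2\sqrt q$, or if $p\mid n$ and $n\le4\sqrt q$.
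\end{lemma}
\begin{proof}
If $p\mid n$ and $n\le4\sqrt q$, then the Hasse interval contains a multiple of $n$, and this multiple is $0$ modulo $p$. If $p\nmid n$ and $n\le2\sqrt q$, then the interval contains two consecutive multiples of $n$. They are incongruent modulo $p$, so one of them is admissible.
\end{proof}

\subsection{Gaps Between Primes}

The following result of Heath-Brown is used only in Theorem~\ref{thm:prime}.

\begin{lemma}[\cite{HB}]\label{lem:HB}
Let $p_n$ be the $n$-th prime. For every $\eta>0$,
$$\sum_{p_n\le X,\ p_{n+1}-p_n\ge\sqrt{p_n}}(p_{n+1}-p_n)=O_\eta(X^{3/5+\eta}).$$
\end{lemma}

\section{Constructions of Circulant MDS Matrices via Translations of Elliptic Function Fields}\label{sec:3}

\subsection{A General Framework for Constructing Circulant MDS Matrices}\label{sec:3.1}

Fix a point $T\in G$ of order $k$, and put
$$e:=\gcd(k,q-1).$$
For $W\in G$, a \emph{chord function} for $W$ is a function $\mu\in E^*$ with
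\begin{equation}\label{eq:mu}
\dv(\mu)=(T)+(W)-(T\oplus W)-(O).
\end{equation}
It exists by Lemma~\ref{lem:basic}(ii), and it is unique up to a constant factor. If $W\notin\langle T\rangle$ and $\lambda$ is the slope of the line through $T$ and $W$, then
\begin{equation}\label{eq:explicit}
\mu=c\cdot\frac{y-y(T)-\lambda\,(x-x(T))}{x-x(T\oplus W)},\qquad c\in\F_q^*.
\end{equation}
The divisors of $\mu,\sigma\mu,\dots,\sigma^{k-1}\mu$ sum to zero, so $\Nm(\mu)\in\F_q^*$. We call $\mu$ \emph{normalized} if $\Nm(\mu)=1$. This is the condition that will make the first row of our matrix periodic.

\begin{lemma}\label{lem:norm}
Every $W\in[e]G$ has a normalized chord function.
\end{lemma}
\begin{proof}
For each $W\in G$ choose a chord function $\mu_W$. Let $\gamma(W)$ be the class of $\Nm(\mu_W)$ in $\F_q^*/(\F_q^*)^k$. Since $\Nm(c\mu_W)=c^k\Nm(\mu_W)$, this class does not depend on the choice, and a normalized chord function exists exactly when $\gamma(W)=1$.

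We claim that $\gamma$ is a homomorphism. Given $W_1,W_2\in G$, choose $w\in E^*$ with
$$\dv(w)=(W_1)+(W_2)-(W_1\oplus W_2)-(O).$$
By \eqref{eq:mu}, both $\mu_{W_1}\mu_{W_2}/\mu_{W_1\oplus W_2}$ and $w/\sigma w$ have the divisor
$$\dv(w)-(T\oplus W_1)-(T\oplus W_2)+(T\oplus W_1\oplus W_2)+(T).$$
Hence the first function equals $c\,w/\sigma w$ for some $c\in\F_q^*$, and its norm is $c^k$. This proves the claim. The group $\F_q^*/(\F_q^*)^k$ has order $e$, so $\gamma$ is trivial on $[e]G$.
\end{proof}

\begin{proposition}\label{prop:frame}
Let $U,W\in G$ satisfy $U\notin\langle T\rangle$, $W\notin\langle T\rangle$ and $W\notin U\oplus\langle T\rangle$. Let $\mu$ be a normalized chord function for $W$. Put $X_j:=U\oplus[j]T$, and define
\begin{equation}\label{eq:row}
a_0:=1,\qquad a_j:=\mu(X_1)\mu(X_2)\cdots\mu(X_j)\quad(1\le j\le k-1).
\end{equation}
Let $A:=\Circ(a_0,\dots,a_{k-1})$. Then the following statements hold.
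\begin{itemize}
\item[(i)] For $0\le i\le k-1$, the function $\varphi_i:=\prod_{l=0}^{i-1}(\sigma^l\mu)^{-1}$ satisfies
\begin{equation}\label{eq:phi}
\dv(\varphi_i)=(O)+(W\oplus[i]T)-(W)-([i]T),\qquad\varphi_i(X_j)=\frac{a_{j-i}}{a_j}\quad(j\in\Z/k\Z).
\end{equation}
\item[(ii)] Let $I,J\subseteq\{0,\dots,k-1\}$ with $|I|=|J|=s\ge1$. The submatrix of $A$ with rows $I$ and columns $J$ is singular if and only if
\begin{equation}\label{eq:relation}
W=[s]U\oplus\Big[\sum_{j\in J}j-\sum_{i\in I}i\Big]T.
\end{equation}
\item[(iii)] If $W\notin\langle T,U\rangle$, then $A$ is MDS.
\end{itemize}
\end{proposition}
\begin{proof}
(i) By assumption, no $X_j$ lies in $\langle T\rangle$ or in $W\oplus\langle T\rangle$. Hence every $\mu(X_j)$ is a nonzero element of $\F_q$. The product of these $k$ elements is $\Nm(\mu)=1$. Therefore $a_j/a_{j-1}=\mu(X_j)$ holds for all $j\in\Z/k\Z$, including $j=0$. It follows that
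$$\varphi_i(X_j)=\prod_{l=0}^{i-1}\mu(X_{j-l})^{-1}=\frac{a_{j-i}}{a_j}.$$
Moreover,
$$\dv(\sigma^l\mu)=([l+1]T)-([l]T)+(W\oplus[l]T)-(W\oplus[l+1]T).$$
The sum over $0\le l\le i-1$ telescopes and gives the divisor in \eqref{eq:phi}.

(ii) By (i), the matrix $A$ is obtained from $(\varphi_i(X_j))_{i,j}$ by multiplying its columns by nonzero constants. So we may work with the latter matrix. Put
$$D:=(W)-(O),\qquad D_I:=D+\sum_{i\in I}([i]T).$$
By \eqref{eq:phi},
\begin{equation}\label{eq:pole}
\dv(\varphi_i)+D=(W\oplus[i]T)-([i]T).
\end{equation}
Thus $\varphi_i\in\Lcal(D_I)$ for $i\in I$. The coefficient of $([i]T)$ in $\dv(\varphi_{i'})+D$ is $-1$ for $i'=i$ and $0$ for $i'\ne i$. So at the place $([i]T)$, the function $\varphi_i$ has strictly smaller valuation than every other $\varphi_{i'}$. Consequently $\varphi_0,\dots,\varphi_{k-1}$ are linearly independent over $\F_q$. Since $\deg D_I=s$, Lemma~\ref{lem:basic}(i) shows that $\{\varphi_i:i\in I\}$ is a basis of $\Lcal(D_I)$.

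The submatrix is therefore singular if and only if some nonzero $f\in\Lcal(D_I)$ vanishes at $X_j$ for all $j\in J$. These points are distinct and lie outside the support of $D_I$. So the condition is
$$\Lcal\Big(D_I-\sum_{j\in J}(X_j)\Big)\ne\{0\}.$$
This divisor has degree zero. By Lemma~\ref{lem:basic}(i) and (ii), the condition is equivalent to
$$W\oplus\bigoplus_{i\in I}[i]T=\bigoplus_{j\in J}X_j,$$
which is \eqref{eq:relation}.

(iii) The right-hand side of \eqref{eq:relation} lies in $\langle T,U\rangle$ for all $I$ and $J$.
\end{proof}

\begin{remark}
Given the curve and the points $T,U,W$, the row \eqref{eq:row} costs $O(k)$ field operations and one $k$-th root, which fixes the constant $c$ in \eqref{eq:explicit}. No minor has to be tested. If $k$ is a power of $p$, then $e=1$, and the $k$-th root always exists and is unique.
\end{remark}

On a curve with a cyclic group, the three points can be chosen as multiples of one generator.

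\begin{proposition}\label{prop:div}
Suppose that $N=k\ell d$ is admissible for $q$, where $\ell$ and $d$ are positive integers with $\ell\ge2$ and $d\nmid\gcd(k,q-1)$. Then there is a circulant MDS matrix of order $k$ over $\F_q$.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:cyclic}, there is an elliptic curve over $\F_q$ with $G=\langle P\rangle$ of order $N$. Put
$$T:=[\ell d]P,\qquad U:=[d]P,\qquad W:=[e]P.$$
Then $T$ has order $k$. The point $U$ has order $k\ell>k$, so $U\notin\langle T\rangle$. We have $\langle T,U\rangle=\langle[d]P\rangle$. Since $d\mid N$ and $d\nmid e$, this subgroup does not contain $W$. By Lemma~\ref{lem:norm}, $W$ has a normalized chord function. Now apply Proposition~\ref{prop:frame}(iii).
\end{proof}

\subsection{Construction I: Orders That Are Powers of the Characteristic, and Binary Fields}

We first use curves whose number of rational points is divisible by $p$. In particular, there is a curve with a rational point of order $q$.

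\begin{theorem}\label{thm:char}
A circulant MDS matrix of order $k$ over $\F_q$ exists in each of the following cases.
\begin{itemize}
\item[(i)] $k$ is a power of $p$ and $q\ge p^2k$.
\item[(ii)] $q$ is even, and $nk$ lies in the Hasse interval for some even $n\ge4$.
\item[(iii)] $q$ is even, $q\ge64$ and $k\le2\sqrt q$.
\end{itemize}
\end{theorem}
\begin{proof}
(i) The integer $N=q$ is admissible, and $e=1$. Apply Proposition~\ref{prop:div} with $d=p$ and $\ell=q/(pk)\ge p$.

(ii) The integer $N=nk$ is even, so it is admissible. Since $e$ is odd, we may take $d=2$ and $\ell=n/2\ge2$.

(iii) By Lemma~\ref{lem:multiple}, there is an admissible multiple $N$ of $2k$. Since $\sqrt q\ge8$, we have $N\ge(\sqrt q-1)^2>4\sqrt q\ge2k$. Thus $N/k$ is even and at least $4$, and (ii) applies.
\end{proof}

\begin{corollary}\label{cor:binary}
Let $j\geq1$. A circulant MDS matrix of order $2^j$ over $\F_{2^m}$ exists if $m\ge j+2$, and does not exist if $m\le j$.
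\end{corollary}
\begin{proof}
Combine Theorem~\ref{thm:char}(i) with \eqref{eq:lower}.
\end{proof}

\begin{corollary}\label{cor:256}
Over $\F_{256}$ there is a circulant MDS matrix of order $k$ whenever $2\le k\le36$, $38\le k\le48$ or $57\le k\le72$.
\end{corollary}
\begin{proof}
Theorem~\ref{thm:char}(iii) covers $k\le32$. The Hasse interval is $[225,289]$. Part (ii) with $n=8$, $6$ and $4$ covers the ranges $33\le k\le36$, $38\le k\le48$ and $57\le k\le72$, respectively.
\end{proof}

For comparison, Cauchy matrices over $\F_{256}$ can give only the orders $2,3,5,15,17,51$ and $85$.

\begin{example}\label{ex:16}
Let $\F_{16}=\F_2(\alpha)$ with $\alpha^4=\alpha+1$, and let $\F_{256}=\F_{16}(\beta)$ with $\beta^2=\beta+\alpha^3$. We write $b_3\alpha^3+b_2\alpha^2+b_1\alpha+b_0$ as the hexadecimal digit with bits $b_3b_2b_1b_0$. For $h,l\in\F_{16}$, we write $h\beta+l$ as the two-digit string $hl$. On the curve $y^2+xy=x^3+1$, take
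$$T=(\hx{08},\hx{0F}),\qquad U=(\hx{0B},\hx{BF}),\qquad W=(\hx{09},\hx{97}).$$
We have $[2]T=(\hx{06},\hx{06})$, $[4]T=(\hx{01},\hx{01})$ and $[8]T=(\hx{00},\hx{01})$, so $T$ has order $16$. The $x$-coordinates of $U$ and $W$ are distinct roots of the third division polynomial $x^4+x^3+1$. Hence $U$ and $W$ generate different subgroups of order $3$, and $W\notin\langle T,U\rangle$. The normalized chord function is
$$\mu=\hx{4C}\cdot\frac{y+\hx{0F}+\hx{98}\cdot(x+\hx{08})}{x+\hx{47}}.$$
Formula \eqref{eq:row} gives the following circulant MDS matrix of order $16$ over $\F_{256}$:
$$\Circ(\hx{01},\hx{65},\hx{07},\hx{7F},\hx{4F},\hx{A0},\hx{59},\hx{E9},\hx{04},\hx{E7},\hx{5C},\hx{AA},\hx{4B},\hx{78},\hx{07},\hx{63}).$$
\end{example}

\subsection{Construction II: Arbitrary Orders}

We now drop all arithmetic conditions relating $k$ and $q$.

\begin{theorem}\label{thm:all}
For every $k\ge2$ and every prime power $q\ge(k+1)^2$, there is a circulant MDS matrix of order $k$ over $\F_q$.
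\end{theorem}
\begin{proof}
If $k\mid(q-1)$, use \eqref{eq:cauchy}. A suitable $u$ exists because $q-1>k$.

Now assume that $k\nmid(q-1)$. Then $e\le k/2$. Also $q\ne(k+1)^2$, so $\sqrt q-1>k$. By Lemma~\ref{lem:multiple}, some $N=2kd$ is admissible. We have
$$d\ge\frac{(\sqrt q-1)^2}{2k}>\frac k2\ge e.$$
Hence $d\nmid e$, and Proposition~\ref{prop:div} applies with $\ell=2$.
\end{proof}

If we may choose the field, its size can be made much smaller.

\begin{theorem}\label{thm:prime}
For every $\varepsilon>0$ and every $k\ge2$, there is a circulant MDS matrix of order $k$ over a prime field of size $O_\varepsilon(k^{10/9+\varepsilon})$.
\end{theorem}
\begin{proof}
We may assume that $\varepsilon<1/2$. By Theorem~\ref{thm:all}, we may also assume that $k$ is large in terms of $\varepsilon$. Put $M:=\lceil k^{1/9+\varepsilon}\rceil$ and $X:=4kM$. For each integer $d$ with $M<d\le2M$, let
$$N_d:=2kd,\qquad I_d:=\big[N_d,\ N_d+2\sqrt{N_d}\,\big].$$
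Then $X/2<N_d\le X$. For large $k$ we have $\sqrt X<k$, so these $M$ intervals are pairwise disjoint.

Suppose that $I_d$ contains no prime. Then it lies between two consecutive primes with $p_n<N_d\le X$ and $p_{n+1}-p_n>2\sqrt{N_d}>\sqrt{p_n}$. Each $I_d$ has length more than $\sqrt X$. By Lemma~\ref{lem:HB}, the number of such $d$ is $O_\eta(X^{1/10+\eta})$. Since $X^{1/10}=O(k^{1/9+\varepsilon/10})$, this is $o(M)$ when $\eta$ is small enough in terms of $\varepsilon$. The number of divisors of $k$ is $k^{o(1)}$, which is also $o(M)$.

Hence there is a $d$ such that $d\nmid k$ and $I_d$ contains a prime $q$. From $N_d\le q<(\sqrt{N_d}+1)^2$ we see that $N_d$ lies in the Hasse interval of $q$. Since $1<N_d\le q$, we also have $N_d\not\equiv1\pmod q$. Thus $N_d$ is admissible, and Proposition~\ref{prop:div} applies with $\ell=2$. Finally, $q=O(X)=O(k^{10/9+\varepsilon})$.
\end{proof}

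\begin{remark}
Over a prime field $\F_q$ with $q\neq k$, the Cauchy method needs $q\equiv\pm1\pmod k$. The standard bound for the least such prime is $k^{2+o(1)}$ even under the generalized Riemann hypothesis. Theorem~\ref{thm:prime} is unconditional.
\end{remark}

\section{Constructions of Orthogonal Circulant MDS Matrices}\label{sec:4}

A matrix $A$ is \emph{orthogonal} if $AA^\top=I_k$. The inverse of an orthogonal circulant matrix uses the same coefficients in reverse cyclic order, which is convenient for decryption. We show that a point of order $4$ makes the matrix of Section~\ref{sec:3.1} orthogonal up to a scalar.

\begin{proposition}\label{prop:orth}
Let $k\geq3$ be odd. Suppose that $T\in G$ has order $k$ and $W\in G$ has order $4$, and put $U:=[2]W$. Then $W$ has a normalized chord function for which the matrix $A$ of Proposition~\ref{prop:frame} is MDS and $(a_0+\dots+a_{k-1})^{-1}A$ is orthogonal.
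\end{proposition}
\begin{proof}
The point $U$ has order $2$, so $U\notin\langle T\rangle$. The group $\langle T,U\rangle$ has order $2k$, so it does not contain $W$. Moreover, $W=[k^2]W\in[e]G$. By Lemma~\ref{lem:norm}, there is a normalized chord function $\mu$. By Proposition~\ref{prop:frame}(iii), every such function gives an MDS matrix.

Since $[2]W=U=[k]U$, Lemma~\ref{lem:basic}(ii) gives a function $\rho\in E^*$ with
$$\dv(\rho)=2(W)-2(O)+\sum_{l=0}^{k-1}([l]T)-\sum_{j=0}^{k-1}(X_j).$$
The two sums are invariant under translation by $T$. Hence $\dv(\sigma\rho/\rho)=-2\dv(\mu)$, and
\begin{equation}\label{eq:rho}
\sigma\rho=\zeta\mu^{-2}\rho\qquad\text{for some }\zeta\in\F_q^*.
\end{equation}
Taking norms shows that $\zeta^k=1$. Replace $\mu$ by $\zeta^{(k-1)/2}\mu$. This function is still normalized, and the constant in \eqref{eq:rho} becomes $\zeta^k=1$. From now on $a_j$ and $\varphi_i$ refer to this choice of $\mu$.

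Let $\omega$ be as in Lemma~\ref{lem:basic}(iii). The differential $\rho\omega$ has a simple pole at each $X_j$; let $r_j\in\F_q^*$ be its residue there. Since $\omega$ is invariant under translations, the residue of $(\sigma\rho)\omega$ at $X_j$ is $r_{j-1}$. So \eqref{eq:rho} gives $r_{j-1}=\mu(X_j)^{-2}r_j$. As $\mu(X_j)=a_j/a_{j-1}$, we conclude that $r_j=r_0a_j^2$ for all $j$.

Now let $0\le i<i'\le k-1$. By \eqref{eq:phi},
$$\dv(\varphi_i\varphi_{i'}\rho)=(W\oplus[i]T)+(W\oplus[i']T)+\sum_{l\ne i,i'}([l]T)-\sum_{j=0}^{k-1}(X_j).$$
The only poles of $\varphi_i\varphi_{i'}\rho\omega$ are therefore the points $X_j$. By Lemma~\ref{lem:basic}(iv) and \eqref{eq:phi},
$$0=\sum_{j=0}^{k-1}\varphi_i(X_j)\varphi_{i'}(X_j)\,r_j=r_0\sum_{j=0}^{k-1}a_{j-i}a_{j-i'}.$$
Thus distinct rows of $A$ are orthogonal, and $AA^\top=\kappa I_k$ with $\kappa=\sum_ja_j^2$. The all-one vector is an eigenvector of both $A$ and $A^\top$, with eigenvalue $S=\sum_ja_j$. Hence $\kappa=S^2$. Since $A$ is nonsingular, $S\ne0$, and $S^{-1}A$ is orthogonal.
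\end{proof}

\begin{theorem}\label{thm:orth}
Let $k\geq 2$.
\begin{itemize}
\item[(i)] If $q$ is even, $k$ is odd and $q\ge k^2$, then there is an orthogonal circulant MDS matrix of order $k$ over $\F_q$.
\item[(ii)] If $q$ is odd and $q\ge4k^2$, then such a matrix exists if and only if $k$ is odd.
\end{itemize}
\end{theorem}
\begin{proof}
Let $k$ be odd. In both cases, Lemma~\ref{lem:multiple} gives an admissible multiple of $4k$. By Lemma~\ref{lem:cyclic}, some elliptic curve over $\F_q$ has rational points of orders $k$ and $4$. Proposition~\ref{prop:orth} now gives the matrix.

The remaining implication is elementary, and we include it for completeness. Let $q$ be odd and $k$ even, and let $A$ be an orthogonal circulant matrix. Let $b$ and $b'$ be the sums of the entries of its first row with even and odd indices, respectively. The vectors $(1,1,\dots,1)^\top$ and $(1,-1,\dots,1,-1)^\top$ are eigenvectors of both $A$ and $A^\top$, with eigenvalues $b+b'$ and $b-b'$. Hence $(b+b')^2=(b-b')^2=1$, and so $bb'=0$. The submatrix on the even rows and even columns has all row sums equal to $b$. The submatrix on the even rows and odd columns has all row sums equal to $b'$. One of them is singular, so $A$ is not MDS.
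\end{proof}

\begin{example}
The curve $y^2=x^3+x+1$ over $\F_{23}$ has $28$ rational points. The point $T=(17,3)$ has order $7$, the point $W=(11,3)$ has order $4$, and $U=[2]W=(4,0)$. The normalized chord function is $\mu=7(y-3)/(x-18)$. Formula \eqref{eq:row} gives
$$A=\Circ(1,6,3,14,16,12,16).$$
This matrix is MDS and satisfies $AA^\top=I_7$. Since $7$ divides neither $22$ nor $24$, it cannot be obtained from a Cauchy matrix.
\end{example}

\section{Concluding Remarks}\label{sec:5}

We constructed circulant MDS matrices from two translation orbits on an elliptic curve. The construction reaches every order over all fields of quadratic size, and the orders $2^j$ over binary fields of at most twice the smallest possible size. Three questions are not settled here.
\begin{itemize}
\item Corollary~\ref{cor:binary} leaves the single case $m=j+1$. For example, we do not know whether order $128$ occurs over $\F_{256}$.
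\item We do not know whether the quadratic threshold in Theorem~\ref{thm:all} is necessary. Our method needs a multiple of $k$ in the Hasse interval, and this can fail once $k>4\sqrt q$. The only lower bounds that we know are linear in $k$.
\item In characteristic two, orthogonal circulant MDS matrices of order $2^j$ with $j\geq2$ do not exist \cite{GR}. Theorem~\ref{thm:orth} covers the odd orders. A direct construction for the orders $k\equiv2\pmod4$ is still missing.
\end{itemize}

\end{document}
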